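\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\ex{\mathrm{ex}}
\def\cK{\mathcal{K}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Definition}{Definition}

\begin{document}
\title{Sparse extensions preserve Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it Tur\'an number} $\ex(n,H)$ is the greatest number of edges that an $H$-free graph on $n$ vertices can have. For most bipartite graphs $H$, its order of magnitude is unknown.

We prove that this order of magnitude, whatever it is, does not change when a sufficiently sparse graph is attached to $H$. For every connected bipartite graph $H$ with a cycle there is an $L$ such that $\ex(n,H')=\Theta(\ex(n,H))$ for every bipartite graph $H'$ built from $H$ by repeatedly adding vertices of degree at most one and paths of length at least $L$. There is no restriction on the size of $H'$. When no path ends inside another, we obtain $\ex(n,H')=(1+o(1))\ex(n,H)$. In particular, every rational number in $(1,2)$ is the Tur\'an exponent of a subdivision of a complete graph.
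\end{abstract}

\section{Introduction}
\subsection{Tur\'an numbers of subdivisions}

A number $r\in(1,2)$ is a {\it Tur\'an exponent} if $\ex(n,H)=\Theta(n^r)$ for some graph $H$. Erd\H{o}s and Simonovits conjectured that all rationals in $(1,2)$ have this property. Bukh and Conlon \cite{BC} proved the version for finite families. Subdivisions then supplied many exponents for single graphs. For example, Jiang and Qiu \cite{JQ} used uneven subdivisions of $K_{s,t}$ to realize $1+p/q$ whenever $q>p^2$. The full conjecture was proved in 2026 by an AI system, and the proof is presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan \cite{RE}.

Long subdivided edges are known to be cheap when \emph{all} edges are subdivided. Jiang and Seiver \cite{JS} showed that replacing every edge of a graph by an even path of length at least $L$ gives a graph with Tur\'an number $O(n^{1+16/L})$. Janzer \cite{Janzer} obtained $O(n^{1+1/L})$, even for multigraphs, when all the paths have the same even length $L$.

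Much less is known about operations applied to an arbitrary graph $H$, where nothing can be assumed about how copies of $H$ arise. The key step of \cite{RE} is a result of this kind: it bounds the effect of subdividing all edges of $H$ and adding two vertices. The subdivision conjecture of Kang, Kim and Liu \cite{KKL} and the gluing operations of Dong, Gao and Liu \cite{DGL} belong to the same line of work. Here we keep $H$ intact and ask what it costs to attach a large sparse graph to it.

\subsection{Our results}

\begin{Definition}
Let $L\ge2$. A graph $H'$ is an $L$-extension of $H$ if it arises from $H$ by a sequence of steps of the following two kinds:
\begin{enumerate}
\item add a new vertex with at most one neighbor;
\item join two distinct existing vertices by a path of length at least $L$ whose internal vertices are new.
\end{enumerate}
The extension is plain if we first add a set $W$ of isolated vertices and afterwards add only paths with both ends in $V(H)\cup W$.
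\end{Definition}

This is a relative form of the path-degeneracy of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}. In a general extension, later paths may end at internal vertices of earlier ones, to any depth. Our main result is as follows.

\begin{thm}\label{thm:main}
For every $\gamma\in(0,1)$ there is a constant $C$ such that, if $H$ is a connected bipartite graph of diameter $D\ge1$ and $H'$ is a bipartite $CD$-extension of $H$, then
\[\ex(n,H')=O\big(\ex(n,H)+n^{1+\gamma}\big).\]
\end{thm}

The implied constant depends on $H'$, but the required length $CD$ does not. The hypothesis can also be given in terms of density.

\begin{cor}\label{cor:density}
For every connected bipartite graph $H$ with a cycle there is an $\epsilon>0$ with the following property. Let $H'$ be a bipartite graph containing $H$ as an induced subgraph, and let $Z=V(H')\setminus V(H)$. Suppose that $H'[Z]$ has no cycle shorter than $1/\epsilon$ and that
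\[e(H'[V(H)\cup S])\le e(H)+(1+\epsilon)|S|\quad\mbox{for all }S\subseteq Z.\]
Then $\ex(n,H')=\Theta(\ex(n,H))$.
\end{cor}

For plain extensions we have an explicit length and a stronger conclusion.

\begin{thm}\label{thm:plain}
Let $k\ge2$ be an integer, let $H$ be a connected bipartite graph of diameter $D\ge1$, and let $H'$ be a bipartite plain $6k(D+3)$-extension of $H$. Then every $H'$-free graph on $n$ vertices can be made $H$-free by deleting $O(n^{1+1/k})$ edges. In particular,
\[\ex(n,H)\le\ex(n,H')\le\ex(n,H)+O(n^{1+1/k}).\]
\end{thm}

In the next statement, a subdivision may leave some edges unsubdivided.

\begin{cor}\label{cor:clique}
For every connected bipartite graph $H$ with a cycle and every $t\ge|V(H)|$, some subdivision $H'$ of $K_t$ satisfies $\ex(n,H')=(1+o(1))\ex(n,H)$. Hence every rational in $(1,2)$ is the Tur\'an exponent of a subdivision of a complete graph.
\end{cor}

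The dependence on the diameter can be removed at an exponentially small cost in the exponent.

\begin{thm}\label{thm:uniform}
For every $\alpha\in(0,1)$ there is a constant $C$ such that the following holds for all integers $r\ge1$. If $H$ is a connected bipartite graph with at least one edge, $\ex(n,H)=O(n^{1+\alpha})$, and $H'$ is a bipartite $Cr$-extension of $H$, then
\[\ex(n,H')=O(n^{1+\beta}),\qquad\mbox{where}\quad\beta=\frac{\alpha}{1-(1+\alpha)^{-r}}.\]
\end{thm}

\subsection{Flexible subgraphs}

Since we do not know how a copy of $H$ is found, we need to be able to extend \emph{every} copy that survives a small deletion.

\begin{Definition}
Distinct vertices $x,y$ of a graph $G$ are $(\ell,M)$-linked in $G$ if, for every set $F\subseteq V(G)\setminus\{x,y\}$ with $|F|\le M$, the graph $G-F$ has an $x,y$-path of length exactly $\ell$.

A connected bipartite graph $K$ is $(L,M)$-flexible if its minimum degree exceeds $M$ and any two distinct vertices are $(\ell,M)$-linked in $K$ for every $\ell\in[L,M]$ with the same parity as their distance.
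\end{Definition}

Theorems \ref{thm:main} and \ref{thm:uniform} come from the following statement about all bipartite graphs. It is essential that $C$ does not depend on $M$.

\begin{thm}\label{thm:structure}
For every $\gamma\in(0,1)$ there are $C\ge2$ and $\theta\in(0,1)$ such that the following holds for every $M$ and all sufficiently large $n$. Every bipartite graph $G$ on $n$ vertices has a set $X$ of at most $n^{1-\theta}$ vertices and a set $E_0$ of at most $n^{1+\gamma}$ edges such that each connected subgraph of $G-E_0-X$ of diameter $D\ge1$ lies in a $(CD,M)$-flexible subgraph of $G$.
\end{thm}

Section 2 collects definitions and simple lemmas. Theorem \ref{thm:structure} is proved in Section 3, and the bounds on Tur\'an numbers in Section 4. Section 5 contains the proofs of the corollaries and some open questions.

\section{Notation and preliminaries}

We write $e(G)$, $\delta(G)$ and $\Delta(G)$ for the number of edges, the minimum degree and the maximum degree of $G$. The length of a path is its number of edges. Throughout, $M$ is a positive integer. We use two known results.

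\begin{lem}[Erd\H{o}s and Simonovits, in the form of \cite{JS}]\label{lem:regular}
For $\gamma\in(0,1)$ there are $\kappa$ and $n_0$ such that, for $c\ge1$ and $n\ge n_0$, every $n$-vertex graph with at least $cn^{1+\gamma}$ edges has a subgraph $G'$ on $m\ge n^{(\gamma-\gamma^2)/(2+2\gamma)}$ vertices with $e(G')\ge\frac{2c}{5}m^{1+\gamma}$ and $\Delta(G')\le\kappa\delta(G')$.
\end{lem}

\begin{lem}[Bondy and Simonovits \cite{BS}]\label{lem:BS}
For each $q\ge2$, we have $\ex(n,C_{2q})=O(n^{1+1/q})$.
\end{lem}

\begin{Definition}
A graph $K$ is $(R,M)$-robust if it has at least $M+2$ vertices and $K-F$ has diameter at most $R$ for every set $F$ of at most $M$ vertices.

A $(k,M)$-core is a $(4k,M)$-robust graph $K$ with a set $U$ of $2M+3$ vertices, any two of which are $(\ell,M)$-linked in $K$ for every even $\ell\in[2k,M]$.
\end{Definition}

An $(R,M)$-robust graph has minimum degree greater than $M$. Note that the connecting paths must lie in $K$ itself. A similar requirement appears in the cycle-connected subgraphs of Duke, Erd\H{o}s and R\"odl; see \cite{FS}.

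\begin{lem}\label{lem:glue}
Let $\cK$ be a nonempty family of $(R,M)$-robust subgraphs of a graph. Suppose that, for every set $F$ of at most $M$ vertices, any two members are the first and last terms of a sequence of at most $s$ members in which consecutive terms share a vertex outside $F$. Then the union of $\cK$ is $(sR,M)$-robust.
\end{lem}
\begin{proof}
Follow the sequence, using a path of length at most $R$ that avoids $F$ in each term.
\end{proof}

\begin{lem}\label{lem:embed}
Let $H$ be connected and let $H'$ be a bipartite $L$-extension of $H$ with $h$ vertices. Every $(L,h)$-flexible graph $K$ that contains $H$ also contains $H'$.
\end{lem}
\begin{proof}
Fix bipartitions of $H'$ and $K$. As $H$ is connected, we can match their classes so that the given copy of $H$ respects them. Now perform the steps of the extension in order, always respecting the classes. At most $h$ vertices are in use at any time. Steps of the first kind are possible because $\delta(K)>h$. In a step of the second kind, the required length lies in $[L,h]$ and has the correct parity, so there is a path of that length whose interior avoids all used vertices.
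\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

\subsection{Overall structure of the proof}

We first cover almost all edges by cores. We then merge the cores until there are far fewer pieces than vertices. With so few pieces, only a few vertices can lie in two pieces that are not well connected to each other. All three steps rest on the next lemma, which is applied to the host graph and to two auxiliary graphs.

\begin{lem}\label{lem:core}
For every $\gamma\in(0,1)$ there are an integer $k\ge2$ and $\eta\in(0,1)$ such that, for every $M$ and all sufficiently large $n$, every bipartite graph with at most $n$ vertices and at least $n^{1+\gamma}$ edges contains a $(k,M)$-core with at least $n^\eta$ vertices.
\end{lem}

\begin{lem}\label{lem:few}
For every $\gamma\in(0,1)$ there are $k,R$ and $\tau\in(0,1)$ such that the following holds for every $M$ and all sufficiently large $n$. Every bipartite graph on $n$ vertices has a family of at most $3n^{1-\tau}$ subgraphs that covers all but at most $n^{1+\gamma}$ edges, in which each member is $(R,M)$-robust and contains a $(k,M)$-core.
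\end{lem}

\begin{lem}\label{lem:compatible}
For every $\tau\in(0,1)$ there is an $s$ such that the following holds for all $R,M$ and all sufficiently large $n$. Let $\cK$ be a family of at most $3n^{1-\tau}$ subgraphs of an $n$-vertex graph $G$, each $(R,M)$-robust. Then all but at most $n^{1-\tau/2}$ vertices $y$ have the property that any two members of $\cK$ containing $y$ lie in a common $(sR,M)$-robust subgraph of $G$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{thm:structure}:}
Apply Lemma \ref{lem:few} with $3M$ in place of $M$ to obtain a family $\cK$, and let $E_0$ be the set of uncovered edges. Apply Lemma \ref{lem:compatible}, again with $3M$, and let $X$ be its set of exceptional vertices. Put $\theta=\tau/2$ and $C=8sR+2k$.

Let $J\subseteq G-E_0-X$ be connected, with diameter $D\ge1$. For each edge $e$ of $J$, choose $K_e\in\cK$ containing $e$. For edges $e,f$ of $J$ with a common vertex, including the case $e=f$, choose an $(sR,3M)$-robust subgraph $K_{ef}\supseteq K_e\cup K_f$. Let $K$ be the union of all the graphs $K_{ef}$. It contains $J$.

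Any two edges $e,f$ of $J$ are joined by a sequence $e=e_0,\dots,e_q=f$ with $q\le D+1$ in which consecutive edges meet. In the sequence
\[K_{ee'},\ K_{e_0e_1},\ \dots,\ K_{e_{q-1}e_q},\ K_{ff'},\]
consecutive terms share a member of $\cK$, and so share more than $3M$ vertices. By Lemma \ref{lem:glue}, $K$ is $(R',3M)$-robust, where $R'=(D+3)sR$. In particular $\delta(K)>M$. Also $K$ contains a $(k,3M)$-core, with distinguished set $U$, say.

Let $x,y$ be distinct vertices of $K$, let $F$ be a set of at most $M$ other vertices, and let $\ell\in[CD,M]$ have the parity of the distance from $x$ to $y$. Then $2R'+2k\le\ell\le M$. Choose distinct $u,u'\in U\setminus(F\cup\{x,y\})$. By robustness, there is an $x,u$-path $P$ avoiding $F\cup\{y,u'\}$, and then a $u',y$-path $P'$ avoiding $F\cup V(P)$, both of length at most $R'$.

The vertices $u,u'$ are joined by an even path, so they lie in the same class of $G$. Hence $\ell'=\ell-e(P)-e(P')$ is even, and $2k\le\ell'\le M$. The core contains a $u,u'$-path of length $\ell'$ whose interior avoids $F\cup V(P)\cup V(P')$. The three paths form an $x,y$-path of length $\ell$ in $K-F$. \qed

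\subsection{Building a core from heavy paths}

We use the admissible, light and heavy paths of Conlon, Janzer and Lee \cite{CJL}, in the terminology of \cite{JQ}. The choice of several neighbors of one vertex as ends of heavy paths also comes from \cite{CJL}. The pruning of initial segments and the lengthening of paths in the last layer follow \cite{JQ}. Our aim here is to make the union of the paths robust in itself.

\medskip
\noindent{\bf Proof of Lemma \ref{lem:core}:}
Put $k=\lfloor1/\gamma\rfloor+1$, $\eta=\gamma(\gamma-\gamma^2)/(4+4\gamma)$ and $Q=2M+3$. Add isolated vertices so that there are exactly $n$, and pass to the subgraph given by Lemma \ref{lem:regular}. It has $m$ vertices, minimum degree $\delta=\Omega(m^\gamma)=\Omega(n^{2\eta})$ and maximum degree $\Delta\le\kappa\delta$. Note that $\delta^k/m\to\infty$.

In this proof, paths have a first and a last vertex. Let $2=f(1)<f(2)<\dots<f(k)$ be constants, to be chosen below. Paths of length one are {\it light}. A path of length $j\ge2$ is {\it admissible} if all its proper subpaths of positive length are light. It is then {\it light} if fewer than $f(j)$ admissible paths of length $j$ have the same first and last vertices, and {\it heavy} otherwise.

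There are at least $m\delta^k/2$ paths of length $k$, and at most $f(k)m^2=o(m\delta^k)$ are light. In each of the others, a shortest subpath of positive length that is not light is heavy. A path of length $j$ lies in at most $k\Delta^{k-j}$ paths of length $k$. Thus, for some $j\in[2,k]$, there are at least $c_0m\delta^j$ heavy paths of length $j$, where $c_0=1/(4k^2\kappa^k)$.

For a path $T=v_1\cdots v_j$, let $d(T)$ count the vertices $u$ for which $uT$ is a heavy path. There are at most $m\Delta^{j-1}$ paths $T$, each has $d(T)\le\Delta$, and $\sum_Td(T)\ge c_0\kappa^{-k}m\Delta^j$. So $\Omega(m\Delta^{j-1})$ of them have $d(T)=\Omega(\Delta)$, and
\[\sum_T\binom{d(T)}{Q}\ge c_1m\Delta^{j-1+Q},\]
where $c_1>0$ depends only on $\gamma$ and $M$, and not on $f$. There are at most $m\Delta^Q$ ways to choose a vertex and $Q$ of its neighbors. Hence there are a vertex $w$, a set $U$ of $Q$ neighbors of $w$, and at least $c_1\Delta^{j-1}$ paths $T$ starting at $w$ such that $uT$ is heavy for all $u\in U$. These paths $T$ are light, so the set $B$ of their last vertices satisfies
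\begin{equation}\label{eq:B}
|B|\ge c_1\Delta^{j-1}/f(j-1).
\end{equation}
Note that $B\cap U=\emptyset$ and that $B$ lies in one class of the bipartition. We now specify $f$ by setting, for $2\le i\le k$,
\[\mu_i=Q+\lceil 2kQ^2f(i-1)/c_1\rceil,\qquad f(i)=i^2f(i-1)^2\mu_i.\]

Fix $u\in U$ and $b\in B$. There are at least $f(j)$ admissible $u,b$-paths of length $j$. Any other vertex lies on at most $(j-1)f(j-1)^2$ of them, because it cuts each into two light paths. We can therefore greedily choose $\mu_j$ internally disjoint ones. Let $\cP$ consist of the chosen paths for all pairs $(u,b)$. Apply the following rules for as long as possible.
\begin{enumerate}
\item[(a)] If an initial segment of length $i\in[0,j-1]$ of a remaining path has fewer than $Q$ possible next vertices among the remaining paths, delete all paths with this initial segment.
\item[(b)] If for some $u\in U$ and $b\in B$ fewer than $Q$ paths from $u$ to $b$ remain, remove $b$ from $B$ and delete all paths ending at $b$.
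\end{enumerate}
There are at most $Q\Delta^i$ initial segments of length $i$, and each causes fewer than $Q\Delta^{j-i-1}$ deletions under (a). So (a) deletes at most $kQ^2\Delta^{j-1}$ paths in total. Before a vertex $b$ is removed, (a) must have deleted more than $\mu_j-Q$ paths ending at $b$. By \eqref{eq:B} and the choice of $\mu_j$, at least half of $B$ survives. From now on $B$ and $\cP$ denote what remains. Let $K$ be the union of the paths in $\cP$. Then $|V(K)|\ge|B|\ge n^\eta$.

\medskip
{\bf Claim 1.} $K$ is $(4k,M)$-robust.

\medskip
{\it Proof of Claim 1.} Let $|F|\le M$ and fix $u\in U\setminus F$. Any vertex $x$ of $K-F$ ends an initial segment of a member of $\cP$. Since (a) no longer applies, we can prolong this segment one vertex at a time, choosing each new vertex outside $F$, until we reach some $b\in B\setminus F$. Since (b) no longer applies, some $u,b$-path in $\cP$ avoids $F$. Thus every vertex of $K-F$ is within distance $2j$ of $u$ in $K-F$. \qed

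\medskip
{\bf Claim 2.} Distinct $u,u'\in U$ are $(\ell,M)$-linked in $K$ for all even $\ell\in[2k,M]$.

\medskip
{\it Proof of Claim 2.} Let $F$ be a set of at most $M$ other vertices. The last edges of the members of $\cP$ form a bipartite graph with one class $B$. By the two rules, and since $j\ge2$, its minimum degree is at least $Q$. In this graph, greedily choose a path of length $\ell-2j$ that starts at some $b\in B$ and avoids $F\cup\{u,u'\}$. It ends at some $b'\in B$, where $b'=b$ if $\ell=2j$.

Now choose a $u,b$-path in $\cP$, and then a $u',b'$-path in $\cP$, with interiors avoiding $F\cup\{u,u'\}$ and all vertices chosen before. Each time, at most $M+\ell+1<Q$ vertices must be avoided and $Q$ internally disjoint paths are available. We obtain a $u,u'$-path of length $\ell$. \qed

\medskip
By the two claims, $K$ is a $(k,M)$-core. \qed

\subsection{Merging cores}

\noindent{\bf Proof of Lemma \ref{lem:few}:}
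Let $k,\eta$ be given by Lemma \ref{lem:core} for $\gamma$. Put $\tau=\eta/4$, let $k',\eta'$ be given by the same lemma for $\tau$, and put $\zeta=\min\{\tau,\eta'/3\}$. Let $G$ be the given graph.

\medskip
{\bf Claim.} Any family of at least $n^{1-\tau}$ subgraphs of $G$, each $(R_0,M)$-robust and with at least $n^{4\tau}$ vertices, has a subfamily of at least $n^\zeta$ members whose union is $((2k'+1)R_0,M)$-robust.

\medskip
{\it Proof of Claim.} If some member shares more than $M$ vertices with each of at least $n^\zeta$ others, apply Lemma \ref{lem:glue} to these members with $s=3$. Otherwise we can greedily choose $\lceil n^{1-2\tau}/2\rceil$ members, any two of which share at most $M$ vertices.

Consider the incidence graph between the chosen members and $V(G)$. It has at most $2n$ vertices and at least $n^{1+2\tau}/2\ge(2n)^{1+\tau}$ edges. So it contains a $(k',M)$-core $\Gamma$ with at least $n^{\eta'}$ vertices. Suppose that $\Gamma$ contains $q$ of the members. Every vertex of $G$ that belongs to $\Gamma$ lies in at least two of them. Hence $q+Mq^2\ge n^{\eta'}$, which gives $q\ge n^\zeta$.

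For $F\subseteq V(G)$ with $|F|\le M$, any two of these $q$ members are joined in $\Gamma-F$ by a path of length at most $4k'$. Lemma \ref{lem:glue} now applies with $s=2k'+1$. \qed

\medskip
Using Lemma \ref{lem:core}, remove the edges of $(k,M)$-cores from $G$, one core at a time, until fewer than $n^{1+\gamma}$ edges are left. This gives a family $\cK_0$ of at most $n^2$ cores, each with at least $n^{4\tau}$ vertices.

Given $\cK_i$, use the Claim to extract disjoint subfamilies until fewer than $n^{1-\tau}$ members are left. Let $\cK_{i+1}$ consist of the leftover members and the union of each extracted subfamily. Then
\[|\cK_{i+1}|\le n^{-\zeta}|\cK_i|+n^{1-\tau},\]
and by induction the members of $\cK_i$ are $(4k(2k'+1)^i,M)$-robust. Each member contains a core, and the set of covered edges never changes. For $i=\lceil2/\zeta\rceil$ we have $|\cK_i|\le3n^{1-\tau}$. As this $i$ depends only on $\gamma$, the lemma follows. \qed

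\medskip
\noindent{\bf Proof of Lemma \ref{lem:compatible}:}
Let $k$ be given by Lemma \ref{lem:core} for $\tau/2$, and put $s=8k+1$. Call two members of $\cK$ {\it incompatible} if no $(sR,M)$-robust subgraph of $G$ contains both. Suppose that more than $n^{1-\tau/2}$ vertices lie in two incompatible members, and let each such vertex choose one such pair. By Lemma \ref{lem:glue}, incompatible members share at most $M$ vertices. So at least $n^{1-\tau/2}/M$ different pairs are chosen.

View these pairs as the edges of a graph on $\cK$, and label each edge by one vertex that chose it. The labels are distinct. This graph has a bipartite subgraph with at least half of the edges. Since $(1-\tau)(1+\tau/2)<1-\tau/2$, Lemma \ref{lem:core}, with $\lceil3n^{1-\tau}\rceil$ in place of $n$, gives a $(k,M)$-core $\Gamma$ in it.

Let $F\subseteq V(G)$ with $|F|\le M$. Call an edge of $\Gamma$ {\it blocked} if its label is in $F$. At most $M$ edges are blocked and $|V(\Gamma)|>2M$, so some $K_0\in V(\Gamma)$ meets no blocked edge. For any other $K\in V(\Gamma)$, each blocked edge has an end outside $\{K,K_0\}$. Deleting one such end from each, we find a $K,K_0$-path of length at most $4k$ with no blocked edge.

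Thus any two vertices of $\Gamma$ are joined by a walk of length at most $8k$ with no blocked edge. By Lemma \ref{lem:glue}, the union of the members in $V(\Gamma)$ is $(sR,M)$-robust. This is a contradiction, as the two ends of any edge of $\Gamma$ are incompatible. \qed

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:plain} and \ref{thm:uniform}}

In this section $h=|V(H')|$.

\subsection{General extensions}

\noindent{\bf Proof of Theorem \ref{thm:main}:}
Take $C,\theta$ from Theorem \ref{thm:structure}, and let $n$ be large. There is a bipartite $H'$-free graph $G$ with $n$ vertices and at least $\ex(n,H')/2$ edges. Apply Theorem \ref{thm:structure} to it with $M=h$. By Lemma \ref{lem:embed}, the graph $G-E_0-X$ is $H$-free.

Put $m=\lceil n^{1-\theta}\rceil$. The edges meeting $X$ are covered by at most $2n/m$ subgraphs of $G$ with $2m$ vertices each. Therefore
\[\tfrac12\ex(n,H')\le\ex(n,H)+n^{1+\gamma}+\frac{2n}{m}\ex(2m,H').\]
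With $a(n)=\ex(n,H')/n$, this reads
\begin{equation}\label{eq:recursion}
a(n)\le\frac{2\ex(n,H)}{n}+2n^\gamma+8a\big(2\lceil n^{1-\theta}\rceil\big).
\end{equation}

Set $n_0=n$ and $n_{i+1}=2\lceil n_i^{1-\theta}\rceil$, and stop at the first index $q$ with $n_q\le n^\gamma$. For large $n$, the index $q$ is bounded in terms of $\gamma$, and \eqref{eq:recursion} applies to $n_0,\dots,n_{q-1}$. Trivially $a(n_q)\le n^\gamma$. As $H$ is connected, a disjoint union of $H$-free graphs is $H$-free, which gives $\ex(n_i,H)/n_i\le2\ex(n,H)/n$. Iterating \eqref{eq:recursion} now yields $a(n)=O(\ex(n,H)/n+n^\gamma)$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:uniform}:}
We may assume that $\beta<1$. Let $C$ be twice the constant of Theorem \ref{thm:structure} for $\gamma=\alpha/2$. Choose $c>0$ with $\ex(q,H)\le cq^{1+\alpha}$ for all $q$.

Suppose that the conclusion fails. By Lemma \ref{lem:regular}, there are bipartite $H'$-free graphs $G$ of arbitrarily large order $m$ with $e(G)>4cm^{1+\beta}$ and $\Delta(G)\le\kappa\delta(G)$. Apply Theorem \ref{thm:structure} with $M=h$. Deleting $E_0$ and $X$ removes $o(e(G))$ edges, so $G-E_0-X$ has a subgraph $G'$ with minimum degree $d>2cm^\beta$.

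We use the standard ball-growing argument. Let $B_i$ be the ball of radius $i$ about a fixed vertex of $G'$. The graph $G'[B_r]$ has diameter at most $2r$, so it lies in a $(Cr,h)$-flexible subgraph of $G$. By Lemma \ref{lem:embed}, it is $H$-free. For $i<r$, all edges of $G'$ meeting $B_i$ lie in $B_{i+1}$, so $d|B_i|/2\le c|B_{i+1}|^{1+\alpha}$. Writing $b_i=\log_m|B_i|$, we get $b_{i+1}>(\beta+b_i)/(1+\alpha)$. Hence
\[b_r>\beta\sum_{i=1}^r(1+\alpha)^{-i}=1,\]
which is impossible. \qed

\subsection{Plain extensions}

The next two lemmas use random sampling to dispose of small separating sets. Bodwin and Patel \cite{BP} used this device for fault-tolerant spanners. The graphs here need not be bipartite, and the implied constants depend on $k$ and $M$. A {\it cherry} is a path of length two.

\begin{lem}\label{lem:edges}
Let $k\ge2$. In an $n$-vertex graph, all but $O(n^{1+1/k})$ edges have ends that are $(\ell,M)$-linked for every odd $\ell\in[2k-1,M]$.
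\end{lem}
\begin{proof}
Fix $\ell$. For each edge $e$ whose ends are not $(\ell,M)$-linked, fix a set $F_e$ that shows this. Select each vertex independently with probability $1/2$. Keep $e$ if both its ends are selected and no vertex of $F_e$ is. This has probability at least $2^{-M-2}$. The kept edges contain no $C_{\ell+1}$, since the rest of such a cycle through $e$ would avoid $F_e$. By Lemma \ref{lem:BS}, only $O(n^{1+1/k})$ edges are kept. Take expectations and sum over $\ell$.
\end{proof}

\begin{lem}\label{lem:cherries}
Let $k\ge2$. One can delete $O(n^{1+1/k})$ edges from any $n$-vertex graph $G$ so that every remaining cherry $xyz$ has the following property: for every set $F\subseteq V(G)\setminus\{x,z\}$ with $|F|\le M$, the graph $G-F$ has an $x,z$-path of even length at most $4k-2$.
\end{lem}
\begin{proof}
Let $\cC$ be a maximal family of edge-disjoint cherries without the property, each with a fixed set $F$ that shows this. It suffices to prove $|\cC|=O(n^{1+1/k})$, for then we delete the edges of $\cC$.

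Assign each vertex independently and uniformly to one of three sets $A,B,Z$. Keep a cherry $xyz\in\cC$ if $x,z\in A$, $y\in B$ and its set $F$ satisfies $F\setminus\{y\}\subseteq Z$. Fix an outcome in which at least $3^{-M-3}|\cC|$ cherries are kept. Their union is a bipartite graph between $A$ and $B$. In this union,
\begin{equation}\label{eq:cycle}
\mbox{no cycle of length at most $4k$ contains a kept cherry,}
\end{equation}
since the rest of the cycle would be an even path avoiding the set $F$ of that cherry.

Suppose that more than $n(n^{1/k}+1)$ cherries are kept. Regard them as edges of a multigraph on $A$, and pass to a sub-multigraph of minimum degree greater than $n^{1/k}+1$. Starting from one of its vertices, grow a tree in $k$ rounds. In each round, take in turn the vertices $x\in A$ reached in the previous round. One at a time, add all cherries $xyz$ of the sub-multigraph other than the one by which $x$ was reached.

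We check that $y$ and $z$ are always new. The edges $xy,yz$ are new because the cherries are edge-disjoint. By induction, each vertex of $B$ in the tree has exactly two tree edges, and they form a kept cherry. If $y$ or $z$ were already present, then $xy$ or $xyz$ would close an even cycle of length between $4$ and $4k$. That cycle passes through a vertex of $B$ other than $y$ along its two tree edges, contrary to \eqref{eq:cycle}.

The last round therefore reaches more than $(n^{1/k})^k=n$ vertices, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:plain}:}
Let $G$ be $H'$-free with $n$ vertices, and put $M=h$. Obtain $G_1$ from $G$ by Lemma \ref{lem:cherries}. Apply Lemma \ref{lem:edges} to $G_1$ and delete the exceptional edges. Then repeatedly delete vertices of degree at most $h$, and call the result $G_2$. In total $O(n^{1+1/k})$ edges are lost. We show that $G_2$ is $H$-free.

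Suppose that $G_2$ contains $H$. Fix a bipartition of $H'$ and an edge of this copy of $H$. Place each vertex of $W$ at an unused $G_2$-neighbor of one end of that edge, choosing the end that respects the bipartition. This gives a connected graph $H^+\subseteq G_2$ on $V(H)\cup W$ of diameter at most $D+2$.

We embed the paths of the extension one after another. Suppose that we need a path of length $\ell$ from $x$ to $y$. Take a path $x=y_0,y_1,\dots,y_q=y$ in $H^+$ with $q\le D+2$. Then $q\equiv\ell\pmod2$. Choose an unused neighbor $y_{-1}$ of $x$ in $G_2$.

For $0\le i\le q$, choose a $y_{i-1},y_i$-path $P_i$ of length $2k-1$ in $G_1$ with new internal vertices. For $0\le i<q$, the last edge of $P_i$ and the first edge of $P_{i+1}$ form a cherry of $G_1$ centered at $y_i$. Replace this cherry by an even path in $G$ of length at most $4k-2$, again with new internal vertices. The result is a $y_{-1},y$-path $P$ that meets the previously embedded graph only in $y$. Its length has the parity of $q+1$, and
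\[e(P)+2k-1\le(q+2)(2k-1)+q(4k-4)\le6k(q+1)\le\ell.\]
Thus $\ell-e(P)$ is odd and lies in $[2k-1,h]$. Since $xy_{-1}\in E(G_2)$, we can join $x$ to $y_{-1}$ by a path of this length with new internal vertices.

Every vertex we choose becomes a vertex of the copy of $H'$, so no step has to avoid more than $h$ vertices. Hence $G$ contains $H'$, a contradiction. \qed

\section{Concluding remarks}

If $H$ contains a cycle of length $g$, then the deletion method gives
\begin{equation}\label{eq:lower}
\ex(n,H)\ge\ex(n,C_g)=\Omega(n^{1+1/(g-1)}).
\end{equation}

\noindent{\bf Proof of Corollary \ref{cor:density}:}
Take $C$ from Theorem \ref{thm:main} for $\gamma=1/g$. Let $D$ be the diameter of $H$, and put $L=\lceil CD\rceil$ and $\epsilon=1/(3L+3)$. By \eqref{eq:lower}, it suffices to show that $H'$ is an $L$-extension of $H$. The hypotheses survive the deletion of vertices of $Z$, so by induction we only need to undo one step when $Z\ne\emptyset$.

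We may assume that all vertices of $Z$ have degree at least two in $H'$. If a component of $H'$ is a cycle inside $Z$, then its length exceeds $L$, and we remove the interior of a subpath of length $L$.

Otherwise, let $Z_3$ be the set of vertices of $Z$ of degree at least three. The $e$ edges meeting $Z$ split into $m$ threads, that is, paths or cycles with ends in $V(H)\cup Z_3$ and all other vertices in $Z\setminus Z_3$. We have $e=|Z|-|Z_3|+m$ and $2m\ge3|Z_3|$. It follows that
\[m/3\le m-|Z_3|=e-|Z|\le\epsilon|Z|\le\epsilon e.\]
So some thread has length at least $1/(3\epsilon)=L+1$, and again we remove the interior of a subpath of length $L$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:clique}:}
Add $t-|V(H)|$ isolated vertices to $H$ and fix a bipartition. Join each nonadjacent pair by a path of length at least $6g(D+3)$ whose parity respects the bipartition. The result is a subdivision of $K_t$, and Theorem \ref{thm:plain} with $k=g$, together with \eqref{eq:lower}, gives the first statement. For each rational $r\in(1,2)$, the construction in \cite{RE} provides a connected bipartite $H$ with $\ex(n,H)=\Theta(n^r)$. This gives the second. \qed

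\medskip
For bounded $D$, the length in Theorem \ref{thm:plain} is optimal up to a constant factor. Indeed, a plain $L$-extension may contain any number of internally disjoint paths of length $L$ between two vertices. If there are enough of them, its Tur\'an number is $\Omega(n^{1+1/L})$ by a theorem of Conlon \cite{Conlon}. So already for $H=K_2$ one needs $L\ge k$.

We do not know whether the factor $D$ is needed in Theorems \ref{thm:main} and \ref{thm:plain}. Theorem \ref{thm:uniform} suggests that it may not be. Our results also do not settle the conjecture of Kang, Kim and Liu \cite{KKL} or Janzer's conjecture on spiders discussed in \cite{JQ}. Both concern paths that are short enough to affect the exponent.

\end{document}
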